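\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}

\title{The prefix order in right-angled Coxeter groups and the embedding problem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give a short proof of a theorem of Genevois: one can decide whether a two-dimensional right-angled Coxeter group embeds into another one, and whether it embeds with finite index. Reflection subgroups can be described using only the prefix order, and a finite automaton recognises this order. This turns the problem into an emptiness test for a regular language. We also treat finite-index subgroups whose defining graphs have isolated vertices, a case excluded from the original proof.
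\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
The embedding problem for a class of groups asks when one member of the class occurs inside another. For right-angled Artin groups, it was studied by Kim and Koberda \cite{KK}, and Casals-Ruiz \cite{CR} solved it algorithmically in dimension two. This article deals with the parallel question for right-angled Coxeter groups.

\medskip \noindent
The \emph{right-angled Coxeter group} $C(\Gamma)$ of a simplicial graph $\Gamma$ has one generator of order two for each vertex, and its only other relations say that adjacent vertices commute. A \emph{basis} of a group $H$ is the image of the vertex set under an isomorphism $C(\Gamma) \to H$. Our purpose is to give a simple proof of the following statement, which is \cite[Theorem 1.1]{Gen}.

\begin{thm}\label{thm:Main}
There is an algorithm which takes two finite triangle-free simplicial graphs $\Phi,\Psi$ and decides
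\begin{itemize}
	\item whether $C(\Psi)$ has a subgroup isomorphic to $C(\Phi)$;
	\item whether $C(\Psi)$ has a finite-index subgroup isomorphic to $C(\Phi)$.
\end{itemize}
Each positive answer comes with a basis of such a subgroup and, in the second case, with its index.
\end{thm}

\noindent
The proof in \cite{Gen} begins by decomposing all morphisms $C(\Phi) \to C(\Psi)$ into elementary ones. It then uses a cut-and-paste surgery to move a collection of hyperplanes into a ball of explicit radius, and it follows the covolume through this surgery. Dani and Levcovitz had already obtained the finite-index part for one-ended $C(\Psi)$ \cite[Theorem D]{DL}, by bounding the lengths of reflections with the help of Stallings-type completions. Our proof needs no classification of morphisms, no surgery and no length estimate for the two steps below. In return, it recovers neither the description of morphisms nor the explicit radius given in \cite{Gen}.

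\paragraph{First step towards the proof of Theorem \ref{thm:Main}: reflection subgroups.} Write $p \leq w$ if $p$ is a prefix of $w$, and call $p$ \emph{irreducible} if it has exactly one immediate predecessor for this order. We show that $C(\Phi)$ embeds into $C(\Psi)$ if and only if there are pairwise incomparable irreducible elements $p_u$, $u \in V(\Phi)$, such that distinct $p_u,p_v$ have a common upper bound exactly when $u,v$ are adjacent. The index of the resulting subgroup is the number of elements lying above no $p_u$.

\medskip \noindent
This step restates known results in terms of the order, and we include short proofs. The structure of reflection subgroups is due to Deodhar \cite{Deo} and Dyer \cite{Dyer}, and our ping-pong argument is a condensed form of \cite[Section 3.1]{Gen}. The reduction to reflection subgroups in dimension two comes from \cite[Theorem C]{DL} and \cite[Section 4.3]{Gen}.

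\paragraph{Second step towards the proof of Theorem \ref{thm:Main}: automata.} This is where we depart from the earlier proofs. The criterion above is a first-order formula in the relation $\leq$. When elements are written in Cartier--Foata normal form \cite{CF}, a finite automaton recognises $\leq$. The tuples satisfying the criterion therefore form a regular language, and it suffices to test whether this language is empty. Finite index is detected by adding one clause to the formula.

\medskip \noindent
The tools for this step come from concurrency theory and logic. Madhusudan \cite{Mad} proved that trace event structures, of which our poset of irreducible elements is an example, have decidable first-order theories. The approach through normal forms is found in the work of Mansard \cite{Man} and Kuske \cite{Kus}, and the passage from automata to formulas is due to Hodgson \cite{Hod} and Khoussainov--Nerode \cite{KN}. Our contribution is the application to the embedding problem. The little we need from these works is proved below.

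\paragraph{The remaining case: isolated vertices.} The finite-index part of Theorem \ref{thm:Main} is stated in \cite{Gen} for every $\Phi$, but it is proved in \cite[Section 5.2]{Gen} only when $\Phi$ has no isolated vertex. The two steps above give all the cases proved there. When $\Phi$ has an isolated vertex, reflection subgroups are no longer enough (Example \ref{ex:Pentagons}), and we complete the proof with an argument from Bass--Serre theory. We have not found this case in the literature.

\paragraph{Organisation of the article.} Section \ref{section:Prelim} collects standard facts and describes halfspaces in terms of prefixes. The two steps are carried out in Sections \ref{section:Reflection} and \ref{section:Embedding}. Isolated vertices are handled in Section \ref{section:Isolated}, and Section \ref{section:Remarks} contains an example and a question.

\section{Prefixes and halfspaces in right-angled Coxeter groups}\label{section:Prelim}

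\noindent
Throughout the article, $\Psi$ is a finite simplicial graph, $W=C(\Psi)$, and $|w|$ is the word length of $w \in W$. A \emph{reflection} is a conjugate of a generator, and a \emph{reflection subgroup} is a subgroup generated by reflections. A \emph{clique} is a possibly empty set of pairwise adjacent vertices.

\paragraph{Words and finite subgroups.} A word is \emph{reduced} if no shorter word represents the same element. We use two classical facts, for which we refer to \cite{Davis}.
\begin{itemize}
	\item[(C1)] A word is reduced if and only if any two occurrences of a letter $s$ are separated by a letter which does not commute with $s$. Two reduced words for the same element are related by swaps of consecutive commuting letters.
	\item[(C2)] Every finite subgroup is conjugate into the subgroup generated by a clique.
\end{itemize}
The abelianisation of $W$ is the $\mathbb{F}_2$-vector space with basis $V(\Psi)$. Hence the only reflections in the subgroup generated by a clique are the vertices of this clique. Another consequence is the rigidity theorem of Green \cite{Green} and Radcliffe \cite{Rad}.

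\begin{lemma}\label{lem:Rigid}
If $\Phi$ is finite and $C(\Delta) \cong C(\Phi)$, then $\Delta \cong \Phi$.
\end{lemma}

\begin{proof}
Comparing abelianisations shows that $\Delta$ is finite. Among the images of finite subgroups in the abelianisation, the maximal ones are the subspaces spanned by the maximal cliques, by (C2). So the group determines how many vertices each non-empty family of maximal cliques has in common. By inclusion--exclusion, it determines how many vertices belong to these maximal cliques and to no other. These numbers determine the graph.
\end{proof}

\paragraph{Hyperplanes.} The following facts are standard \cite{Davis, Sageev}. The Cayley graph of $W$ is the one-skeleton of a CAT(0) cube complex, whose squares are the cosets $g\langle a,b \rangle$ with $a,b$ adjacent. Every edge has the form $\{w,rw\}$ for a unique reflection $r$, and the edges associated with a given $r$ form a hyperplane $J(r)$. A geodesic crosses $J(r)$ at most once. The reflection $r$ swaps the two halfspaces of $J(r)$, and the one avoiding $1$ is
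$$D(r)= \{ w \in W : |rw|<|w| \}.$$
Two distinct hyperplanes cross a common square if and only if each halfspace of the first meets each halfspace of the second.

\begin{lemma}\label{lem:Cross}
Let $r,t$ be distinct reflections. If they commute, then $D(r) \cap D(t) \neq \emptyset$ and $rD(t)=D(t)$. Otherwise, $D(r)$ and $D(t)$ are nested or disjoint.
\end{lemma}

\begin{proof}
If $r,t$ commute, then (C2) gives $r=gag^{-1}$ and $t=gbg^{-1}$ with $a,b$ adjacent. Both hyperplanes cross the square $g\langle a,b \rangle$, so $D(r)$ meets $D(t)$. Moreover, $r$ preserves $J(t)$ and sends $g$ to $ga$, which lies on the same side of $J(t)$. Hence $rD(t)=D(t)$. If $r,t$ do not commute, their hyperplanes cross no common square, so one of the four intersections of halfspaces is empty. It is not the one containing $1$.
\end{proof}

\paragraph{The prefix order.} We write $p \leq w$ if some reduced word for $w$ begins with a word for $p$, that is, if $p$ lies on a geodesic from $1$ to $w$. An element $p$ is \emph{irreducible} if exactly one generator $s$ satisfies $|ps|<|p|$. We then call $ps$ the \emph{predecessor} of $p$, and we set $r_p=psp^{-1}$.

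\begin{lemma}\label{lem:Irreducible}
The map $p \mapsto r_p$ is a bijection from the irreducible elements to the reflections, and $D(r_p)= \{ w : p \leq w \}$.
\end{lemma}

\begin{proof}
Let $r$ be a reflection. Halfspaces are gated \cite[Lemma 13.8]{HW}, so some $q \in D(r)$ satisfies $q \leq w$ for every $w \in D(r)$. A geodesic from $1$ cannot leave $D(r)$ after entering it, so $D(r)=\{w : q \leq w\}$. A neighbour of $q$ which is closer to $1$ lies outside $D(r)$, hence equals $rq$. Thus $q$ is irreducible and $r_q=r$. If $p$ is any irreducible element with $r_p=r$, then $p \in D(r)$, so $q \leq p$. We cannot have $q<p$, for then $q$ would lie below the predecessor $rp$, which is not in $D(r)$.
\end{proof}

\section{Reflection subgroups}\label{section:Reflection}

\subsection{Peripheral families}

\noindent
The next definition is the order-theoretic form of the peripheral collections of hyperplanes of \cite{Gen}.

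\begin{definition}
A \emph{peripheral family} is a set $P$ of pairwise incomparable irreducible elements. Let $\Delta(P)$ be the graph on $P$ in which two distinct elements are adjacent if they have a common upper bound. We set
$$R(P)= \langle r_p : p \in P \rangle \quad \text{and} \quad Y(P)= \{ w \in W : p \not\leq w \text{ for all } p \in P \}.$$
\end{definition}

\noindent
Notice that $Y(P)$ contains $1$ and is closed under taking prefixes.

\begin{thm}\label{thm:Reflection}
The following statements hold.
\begin{itemize}
	\item[(i)] For every peripheral family $P$, the map $p \mapsto r_p$ induces an isomorphism $C(\Delta(P)) \to R(P)$, and $Y(P)$ meets each coset $R(P)w$ exactly once.
	\item[(ii)] Every reflection subgroup $H$ equals $R(P)$ for some peripheral family $P$, and every reflection in $H$ is conjugate in $H$ to some $r_p$ with $p \in P$.
\end{itemize}
\end{thm}

\begin{proof}
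(i) Let $p,q \in P$ be distinct. The halfspaces $D(r_p)$ and $D(r_q)$ are not nested, by Lemma \ref{lem:Irreducible}. So Lemma \ref{lem:Cross} shows that $r_p,r_q$ commute if $p,q$ are adjacent, and the two halfspaces are disjoint otherwise. In particular, our morphism is well defined.

\medskip \noindent
Let $p_1 \cdots p_m$ be a non-empty reduced word in $C(\Delta(P))$, write $r_i=r_{p_i}$, and let $y \in Y(P)$. We prove by induction on $m$ that
$$r_1 \cdots r_m \, y \in D(r_1).$$
Let $j \geq 2$ be the first index such that $p_j$ is not adjacent to $p_1$, with $j=m+1$ if there is none. The element $z=r_j \cdots r_m y$ is not in $D(r_1)$. Indeed, if $j=m+1$ then $z=y$. Otherwise $p_j \neq p_1$, because the word is reduced, and by induction $z$ lies in $D(r_j)$, which is disjoint from $D(r_1)$. Now $r_2, \ldots, r_{j-1}$ preserve $D(r_1)$, and $r_1$ exchanges it with its complement. This completes the induction.

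\medskip \noindent
Thus every non-trivial element of $C(\Delta(P))$ moves $Y(P)$ off itself. So the morphism is injective, and a coset meets $Y(P)$ at most once. A shortest element of a coset lies in $Y(P)$, because $r_p$ shortens every element of $D(r_p)$.

\medskip \noindent
(ii) Let $P$ be the set of minimal elements among the irreducible $p$ with $r_p \in H$. Then $R(P) \leq H$, and $Y(P)$ avoids $D(t)$ for every reflection $t \in H$. Let $r \in H$ be a reflection and $\{w,rw\}$ an edge. By (i), some $g \in R(P)$ satisfies $gw \in Y(P)$. Put $t=grg^{-1} \in H$. As $gw \notin D(t)$, we have $tgw \in D(t)$, so the edge $\{gw,tgw\}$ leaves $Y(P)$. It therefore belongs to $J(r_p)$ for some $p \in P$, which means that $grg^{-1}=r_p$. In particular $r \in R(P)$, and so $H=R(P)$.
\end{proof}

\subsection{Subgroups in dimension two}

\begin{prop}\label{prop:DimTwo}
Assume that $\Psi$ is triangle-free, and let $\Phi$ be a finite graph.
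\begin{itemize}
	\item[(i)] If $\Phi$ has no isolated vertex, every subgroup of $W$ isomorphic to $C(\Phi)$ is a reflection subgroup.
	\item[(ii)] If some subgroup of $W$ is isomorphic to $C(\Phi)$, then so is some reflection subgroup.
\end{itemize}
\end{prop}

\begin{proof}
(i) The group $C(\Phi)$ is generated by copies of $(\Zt)^2$. By (C2), each copy of $(\Zt)^2$ in $W$ is conjugate to $\langle a,b \rangle$ for an edge $\{a,b\}$ of $\Psi$, so it is generated by two reflections.

\medskip \noindent
(ii) We use the fact that, in a free product $A \ast B$, the subgroups $xBx^{-1}$ with $x \in A$ generate their free product. Write our subgroup as $\langle x_1 \rangle \ast \cdots \ast \langle x_k \rangle \ast K$, where the $x_i$ correspond to the isolated vertices of $\Phi$. By (i), $K$ is a reflection subgroup. If $K \neq 1$, pick a reflection $r \in K$. Then $\langle x_1rx_1, \ldots, x_krx_k, K \rangle$ is a reflection subgroup isomorphic to $C(\Phi)$.

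\medskip \noindent
Suppose that $K=1$. If $k \leq 2$, then $\Psi$ has $k$ pairwise non-adjacent vertices, since $W$ is non-trivial for $k=1$ and infinite for $k=2$. If $k \geq 3$, then $W$ is not virtually abelian, so it is not a direct product of copies of $\Zt$ and $\Zt \ast \Zt$. Hence some vertex $c$ is non-adjacent to two other vertices $a,b$. The group $\langle a,b \rangle \ast \langle c \rangle$ contains $\langle c \rangle \ast \langle aca \rangle \ast \langle bcb \rangle$. The conjugates of $bcb$ by $k$ distinct elements of the infinite group $\langle c,aca \rangle$ then generate a copy of $C(\Phi)$.
\end{proof}

\begin{cor}\label{cor:Criterion}
Assume that $\Psi$ is triangle-free, and let $\Phi$ be a finite graph. Then $C(\Phi)$ embeds into $W$ if and only if $\Delta(P) \cong \Phi$ for some peripheral family $P$. If $\Phi$ has no isolated vertex, or has at most two vertices, then $C(\Phi)$ embeds with finite index if and only if such a family exists with $Y(P)$ finite.
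\end{cor}

\begin{proof}
Combine Proposition \ref{prop:DimTwo}, Theorem \ref{thm:Reflection} and Lemma \ref{lem:Rigid}. When $\Phi$ has at most two vertices, $C(\Phi)$ is virtually cyclic. So, if one copy of it has finite index in $W$, then all copies do, and Proposition \ref{prop:DimTwo}(ii) applies.
\end{proof}

\section{The embedding problem in dimension two}\label{section:Embedding}

\subsection{An automaton for the prefix order}

\noindent
A \emph{normal form} is a sequence $(F_1,F_2,\ldots)$ of cliques, almost all empty, such that each letter of $F_{i+1}$ fails to commute with some letter of $F_i$. It represents the element $F_1F_2 \cdots$, where a clique stands for the product of its letters. The next two lemmas are well known for trace monoids; see \cite{CF} and \cite[Section 3]{Kus}.

\begin{lemma}\label{lem:Foata}
Every $w \in W$ has a unique normal form, and the word $F_1F_2 \cdots$ is reduced.
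\end{lemma}

\begin{proof}
By (C1), the generators $s \leq w$ form a clique $F_1$, and $F_1 \leq w$. Repeating with $F_1^{-1}w$, we obtain a reduced word $F_1F_2 \cdots$ for $w$. A letter of $F_{i+1}$ commuting with all of $F_i$ could be moved to the front of $F_iF_{i+1} \cdots$. It would then also belong to $F_i$, and the word would not be reduced. So we have found a normal form.

\medskip \noindent
Conversely, take any normal form of $w$. An occurrence of $s$ in $F_{i+1}$ is preceded by some $t \in F_i$ which does not commute with $s$. In particular $s \notin F_i$, so $t$ separates this occurrence from all earlier ones, and also prevents it from being moved to the front. By (C1), the word is reduced and $F_1$ is the set of generators $s \leq w$. Uniqueness follows by induction.
\end{proof}

\begin{lemma}\label{lem:Prefix}
Let $(E_i)$ and $(F_i)$ be the normal forms of $p$ and $w$. Then $p \leq w$ if and only if $E_i \subset F_i$ for all $i$, and the letters of $F_i \setminus E_i$ commute with those of $E_j$ whenever $i<j$.
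\end{lemma}

\begin{proof}
Under these conditions, swaps turn $F_1F_2 \cdots$ into
$$E_1E_2 \cdots (F_1 \setminus E_1)(F_2 \setminus E_2) \cdots,$$
so $p \leq w$. Conversely, take a reduced word for $w$ beginning with a word for $p$, and colour the letters of this initial segment. Transform the word into $F_1F_2 \cdots$ by swaps, and let $E_i'$ be the coloured part of $F_i$. The coloured letters still spell $p$. An uncoloured letter which now precedes a coloured one has been swapped with it, so the two commute. Consequently, if $s \in E_{i+1}'$, then a letter of $F_i$ not commuting with $s$ must be coloured. So $(E_i')$ is a normal form of $p$. Hence $E_i'=E_i$ for all $i$, and the conditions hold.
\end{proof}

\noindent
The \emph{height} $h(w)$ is the number of non-empty cliques in the normal form of $w$. Let $\mathcal{K}$ be the finite set of cliques of $\Psi$. Given $w_1, \ldots, w_n \in W$ and any $m \geq \max_j h(w_j)$, the first $m$ terms of the $n$ normal forms make up a word of length $m$ over the alphabet $\mathcal{K}^n$. We call these words the \emph{codes} of $(w_1,\ldots,w_n)$. A subset of $W^n$ is \emph{regular} if a finite automaton accepts exactly the codes of its elements.

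\begin{prop}\label{prop:Regular}
Let $Z \subset W^n$ be defined by a first-order formula whose atomic formulas have the form $x \leq y$ or $h(x) \leq h(y)$, with variables ranging over $W$. Then $Z$ is regular, and an automaton for it can be computed from $\Psi$ and the formula. In particular, one can decide whether $Z$ is empty and, if it is not, exhibit one of its elements.
\end{prop}

\begin{proof}
An automaton which remembers the last letter it has read can check that a word is a code. To check $x \leq y$, it also remembers the union of the sets $F_i \setminus E_i$ read so far, and applies Lemma \ref{lem:Prefix}. To check $h(x) \leq h(y)$, it verifies that the clique of $x$ is empty whenever that of $y$ is.

\medskip \noindent
We continue by induction on the formula. Connectives correspond to Boolean operations inside the language of all codes, and $\forall$ is $\neg \exists \neg$. For $\exists x$, erase the coordinate of $x$ from all transitions, which gives a non-deterministic automaton. Since $x$ may be higher than the other variables, also declare accepting every state from which an accepting state can be reached by repeatedly reading $(\emptyset, \ldots, \emptyset)$. Finally, an automaton accepts some word if and only if an accepting state can be reached from an initial one, and any such path spells a code.
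\end{proof}

\subsection{The algorithm}

\begin{thm}\label{thm:Algo}
The first problem of Theorem \ref{thm:Main} is algorithmically solvable. So is the second one if $\Phi$ has no isolated vertex or has at most two vertices. In both cases a basis is computed, and in the second case the index is computed as well.
\end{thm}

\begin{proof}
Let $1, \ldots, n$ be the vertices of $\Phi$, and write $x<y$ for $x \leq y \wedge \neg (y \leq x)$. The elements $p_1, \ldots, p_n$ form a peripheral family $P$, with $i \mapsto p_i$ an isomorphism $\Phi \to \Delta(P)$, exactly when the following conditions hold:
$$\begin{array}{ll}
\exists q \ \big( q<p_i \ \wedge \ \forall x \, (x<p_i \Rightarrow x \leq q) \big) & \text{for all $i$,} \\[3pt]
\neg (p_i \leq p_j) & \text{for all $i \neq j$,} \\[3pt]
\exists w \ (p_i \leq w \wedge p_j \leq w) & \text{for all adjacent $i,j$,} \\[3pt]
\neg \exists w \ (p_i \leq w \wedge p_j \leq w) & \text{for all non-adjacent $i \neq j$.}
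\end{array}$$
There are finitely many elements of each height, so $Y(P)$ is finite exactly when
$$\exists x \ \forall w \ \big( h(w) \leq h(x) \ \vee \ p_1 \leq w \ \vee \cdots \vee \ p_n \leq w \big).$$
By Proposition \ref{prop:Regular}, we can decide whether the first four conditions, or all five, have a common solution, and find one if it exists. By Corollary \ref{cor:Criterion}, this answers the two questions. Given a solution, Theorem \ref{thm:Reflection} shows that $r_{p_1}, \ldots, r_{p_n}$ is a basis of a subgroup isomorphic to $C(\Phi)$, of index $\# Y(P)$. If $Y(P)$ is finite, we list its elements by increasing length. As it is closed under prefixes, the list is complete at the first length which does not occur.
\end{proof}

\section{Finite index and isolated vertices}\label{section:Isolated}

\noindent
It remains to solve the finite-index problem when $\Phi$ has an isolated vertex and at least three vertices. We bound the index, and then examine the finitely many candidate subgroups. Besides Bass--Serre theory \cite{Serre}, we use three classical theorems.
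\begin{itemize}
	\item A finitely generated torsion-free group with infinitely many ends is a free product of two non-trivial groups (Stallings \cite{Sta}).
	\item The minimal number of generators is additive under free products (Grushko; see \cite{LS}).
	\item If $A$ is a free factor of $H$ and $L \leq H$, then $L \cap A$ is a free factor of $L$ (Kurosh; see \cite{LS}).
\end{itemize}

\begin{lemma}\label{lem:Index}
Assume that $\Phi$ has $n \geq 3$ vertices, one of which is isolated, and let $m= \# V(\Psi)$. A finite-index subgroup $H \leq W$ isomorphic to $C(\Phi)$ has index at most $4^m n$.
\end{lemma}

\begin{proof}
The group $H$ is the free product of $\Zt$ with a group of order at least four, so $H$ and $W$ have infinitely many ends. The commutator subgroup $W'$ has index $2^m$, and it is torsion-free by (C2). Hence $W'=A \ast B$ with $A,B$ infinite. Let $d$ be the index of $H'=H \cap W'$ in $W'$. On the Bass--Serre tree of $A \ast B$, the group $H'$ has $d$ orbits of edges, all with trivial stabilisers, and some number $v$ of orbits of vertices, all with infinite stabilisers. So $H'$ is the free product of $v$ non-trivial groups and a free group of rank $d-v+1$, and it needs more than $d$ generators. On the other hand, $H'$ has index at most $2^m$ in $H$, so it is generated by $2^mn$ elements. Thus $[W:H] \leq 2^m d \leq 4^m n$.
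\end{proof}

\begin{prop}\label{prop:Recognise}
Assume that $\Psi$ is triangle-free. Given the action of $W$ on the cosets of a finite-index subgroup $H$, one can decide whether $H$ is a right-angled Coxeter group.
\end{prop}

\begin{proof}
A \emph{bridge} is an edge of $\Psi$ lying in no cycle. Let $\Psi_1, \ldots, \Psi_k$ be the components left when the bridges are deleted and their endpoints are kept. The presentation of $W$ exhibits it as the fundamental group of the following tree of groups, a visual decomposition in the sense of \cite{MT}. The vertex groups are the $C(\Psi_i)$ and the groups $\langle a,b \rangle$ of the bridges $\{a,b\}$. For each endpoint $a \in \Psi_i$ of a bridge $\{a,b\}$, an edge with group $\langle a \rangle$ joins $\langle a,b \rangle$ to $C(\Psi_i)$. Edges with trivial group are added to connect the resulting forest.

\medskip \noindent
Let $T$ be the Bass--Serre tree. Then $H$ is the fundamental group of a finite graph of groups over $H \backslash T$, which can be computed. Its vertices and edges are the orbits of the vertex and edge groups of $W$ on $H \backslash W$, and its groups are the corresponding point stabilisers, up to conjugation in $W$. In particular, each edge group is trivial or generated by a reflection, and each infinite vertex group is conjugate to a finite-index subgroup of some $C(\Psi_i)$.

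\begin{claim}\label{claim:Criterion}
The group $H$ is a right-angled Coxeter group if and only if $H \backslash T$ is a tree and every infinite vertex group is a reflection subgroup.
\end{claim}

\noindent
Assume that the two conditions hold. Call a subgroup $G \leq W$ \emph{good} if it has a finite basis such that every reflection in $G$ is conjugate in $G$ to a basis element. Every vertex group is a finitely generated reflection subgroup or has order two, so it is good by Theorem \ref{thm:Reflection}. Suppose that $G \leq W$ is the amalgam of two good subgroups over the trivial group or over $\langle r \rangle$, with $r$ a reflection. In the second case, conjugate the two bases so that both contain $r$. Their union is then a basis of $G$, and $G$ is good because each of its involutions is conjugate into a factor. As $H$ is built from its vertex groups by such amalgams, it is good, and so it has a basis.

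\medskip \noindent
Conversely, assume that $H \cong C(\Lambda)$, so that $H$ is generated by involutions. The fundamental group of the graph $H \backslash T$ is a free quotient of $H$, so this graph is a tree. Let $v$ be a vertex of $T$ with infinite stabiliser $H_v$, and let $N$ be the subgroup generated by the involutions of $H_v$. It contains the incident edge groups, so killing the other vertex groups defines a surjection $H \to H_v/N$. Every involution of $H$ is conjugate into a vertex group, hence lies in the kernel. Therefore $H_v=N$.

\medskip \noindent
It remains to show that an involution $\rho \in H_v$ which is not a reflection is a product of reflections of $H_v$. After conjugating $H$, we may assume by (C2) that $H_v=H \cap C(\Psi_i)$ and that $\rho=ab$ for an edge $\{a,b\}$ of $\Psi_i$. A shortest cycle through this edge is induced and has length at least four. The subgroup it generates acts properly and cocompactly on the Euclidean or hyperbolic plane, so its intersection $L$ with $H$ is one-ended. Since $\rho \in L$, Kurosh's theorem shows that $\langle \rho \rangle$ is not a free factor of $H$. In particular, $\rho$ is not conjugate in $H$ to an isolated vertex of $\Lambda$. By (C2) applied to $C(\Lambda)$, it lies in a subgroup $E \leq H$ isomorphic to $(\Zt)^2$. Not being a reflection, $\rho$ fixes no edge of $T$, so $v$ is its only fixed vertex. As $E$ commutes with $\rho$, we get $E \leq H_v$. By Proposition \ref{prop:DimTwo}(i), $E$ is generated by reflections. This proves the claim.

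\medskip \noindent
Finally, we must decide whether a given subgroup $G$ of finite index $d$ in $C(\Psi_i)$ is a reflection subgroup. A reflection of $W$ lying in $C(\Psi_i)$ is a reflection of $C(\Psi_i)$, as one sees by killing the other generators. By Theorem \ref{thm:Reflection}, the question is therefore whether some peripheral family $P \subset C(\Psi_i)$ satisfies $\# Y(P)=d$ and $r_p \in G$ for all $p \in P$. The set $Y(P)$ is closed under prefixes and contains the predecessor of each $p \in P$. So the elements of such a family have length at most $d$, and only finitely many families have to be tested.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}.]
By Theorem \ref{thm:Algo}, we only have to solve the finite-index problem for $\Phi$ as in Lemma \ref{lem:Index}. List the subgroups of index at most $4^mn$ by listing the transitive actions of $W$ on at most $4^mn$ points, and use Proposition \ref{prop:Recognise} to keep those which are right-angled Coxeter groups. For each of these, compute a presentation by the Reidemeister--Schreier method. Enumerate Tietze transformations \cite{LS}, recording the generators as elements of $W$, until the standard presentation of some $C(\Lambda)$ appears. This search terminates and provides a basis. By Lemma \ref{lem:Rigid}, the subgroup is isomorphic to $C(\Phi)$ if and only if $\Lambda \cong \Phi$. If this happens for some subgroup in the list, return its basis and its index. Otherwise, the answer is negative by Lemma \ref{lem:Index}.
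\end{proof}

\section{Concluding remarks and an open problem}\label{section:Remarks}

\noindent
The following example shows that the finite-index criterion of Corollary \ref{cor:Criterion} fails in general, so that Section \ref{section:Isolated} is needed.

\begin{ex}\label{ex:Pentagons}
Let $\Psi$ consist of two disjoint pentagons joined by an edge $\{a,b\}$, and let $H$ be the kernel of the morphism $W \to \Zt$ which kills all the generators except $a$ and $b$. The graph of groups of Proposition \ref{prop:Recognise} gives $H \cong C(\Phi)$, where $\Phi$ is the disjoint union of two hexagons and a vertex, the latter corresponding to $ab$. The Euler characteristics of $W$ and $H$ are $-5/4$ and $-5/2$, so every finite-index copy of $C(\Phi)$ has index two. But if $R(P)$ has index two, then $Y(P)=\{1,s\}$ for some generator $s$, and all the other generators belong to $P$. So $\Delta(P)$ contains a pentagon and is not isomorphic to $\Phi$.
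\end{ex}

\noindent
Theorem \ref{thm:Reflection} and Proposition \ref{prop:Regular} make no assumption on the dimension. So, for arbitrary finite graphs $\Phi$ and $\Psi$, the formulas in the proof of Theorem \ref{thm:Algo} decide whether $C(\Phi)$ is isomorphic to a reflection subgroup of $C(\Psi)$, or to one of finite index. What is missing in higher dimensions is a substitute for Proposition \ref{prop:DimTwo}.

\begin{question}
For arbitrary finite graphs $\Phi$ and $\Psi$, can one compute a regular set of tuples in $C(\Psi)$ which consists of bases of copies of $C(\Phi)$, and which is non-empty whenever such a copy exists?
\end{question}

\end{document}
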